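\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand\R{{\mathbf R}}
\newcommand\C{{\mathbf C}}
\newcommand\K{{\mathbf K}}
\newcommand\Z{{\mathbf Z}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\CC{{\mathcal C}}
\newcommand\CP{{\mathcal P}}
\newcommand\Ba{{\mathbf a}}
\newcommand\Be{{\mathbf e}}
\newcommand\Bf{{\mathbf f}}
\newcommand\Bg{{\mathbf g}}
\newcommand\Bu{{\mathbf u}}
\newcommand\Bv{{\mathbf v}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\Bz{{\mathbf z}}
\newcommand\row{{\mathbf r}}
\newcommand\ep{\varepsilon}
\newcommand\ii{{\mathrm i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
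\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp bounds for near invariance of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an orthogonal matrix $M$ maps an $e^{-k}$ fraction of $\{-1,1\}^n$ into $\{-1,1\}^n$. We show that $M$ differs from a signed permutation matrix by a matrix of rank $O(k)$, and that all but
$$(4+o(1))\frac{k}{\eta\log(1/\eta)}$$
of its rows contain an entry of absolute value greater than $1-\eta$. Here $o(1)\to0$ as $\eta\to0$, uniformly in $k$ and $n$, and the constant $4$ is best possible. This sharpens a theorem of Aaronson and Nguyen. We also prove their conjecture for unitary matrices, and a conjecture of Berkowitz and Devlin on the permanents of matrices of norm at most one.
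\end{abstract}

\maketitle

\section{Introduction}

Let $M=(m_{ij})$ be a matrix of order $n$ with operator norm $\|M\|_2\le1$. Then $|\per(M)|\le1$, and Aaronson and Hance \cite{AH} asked, in connection with linear optics, when the permanent can be as large as $n^{-C}$. If $\Bx$ is uniform on the hypercube $\CC_n=\{-1,1\}^n$, then $\per(M)=\E\prod_i x_i(M\Bx)_i$. The product has modulus at most $1$, with equality only if every $(M\Bx)_i$ has modulus $1$. This led Aaronson and Nguyen \cite{AN} to the \emph{exact score function}
$$s_0(M):=\P\big(|(M\Bx)_i|=1\text{ for all }i\big),$$
which for real $M$ is the probability that $M\Bx\in\CC_n$. Signed permutation matrices have score $1$.

\begin{question}\label{q:main}
How close to a signed permutation matrix must an orthogonal matrix $M$ be if $s_0(M)\ge e^{-k}$?
\end{question}

To measure closeness row by row, put
$$\delta_i:=1-\max_j|m_{ij}|,\qquad \Delta(M):=\sum_i\delta_i,\qquad N_\eta(M):=\#\{i:\delta_i\ge\eta\}.$$
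The answer in \cite[Theorem 1.4]{AN} concerns $k=C\log n$ with $C$ fixed: for fixed $0<\ep<1$, all but $O_{C,\ep}(n^{1-\ep})$ rows have $\delta_i=O_{C,\ep}(n^{-1+\ep})$. The first open problem of that paper asks for a version with only $O(\log n)$ exceptional rows. Berkowitz and Devlin \cite{BD} later proved that if $\|M\|_2\le1$ and $\Delta=\Delta(M)$, then
\begin{equation}\label{eqn:BD}
|\per(M)|\le 2e^{-\Delta^2/(10^5n)},\qquad\text{and, for real }M,\quad |\per(M)|\le(n+6)e^{-\sqrt\Delta/400}.
\end{equation}
Their proof of the second inequality also bounds $s_0(M)$, so it gives $\Delta=O_C(\log^2n)$ when $s_0(M)\ge n^{-C}$. We know of no stronger earlier bound.

We answer Question \ref{q:main} for all $k\ge0$ and at every precision. Throughout, logarithms are natural, and the constant in $O(\cdot)$ is absolute unless a subscript says otherwise.

\begin{theorem}[Orthogonal matrices]\label{thm:orth}
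Let $M$ be an orthogonal matrix with $s_0(M)\ge e^{-k}$.
\begin{enumerate}[(i)]
\item There is a signed permutation matrix $P$ with $\rank(M-P)=O(k)$.
\item We have $\sum_i\delta_i\log(\pi/\delta_i)=O(k)$. In particular $\Delta(M)=O(k)$.
\item For every $0<\eta\le1/2$,
$$N_\eta(M)\le\Big(4+O\Big(\frac1{\log(1/\eta)}\Big)\Big)\frac{k}{\eta\log(1/\eta)}.$$
\end{enumerate}
\end{theorem}

Example \ref{ex:blocks} shows that (i) and (ii) have the right order and that the constant $4$ cannot be lowered. With $k=C\log n$ and $\eta$ fixed, (iii) leaves $O_{C,\eta}(\log n)$ exceptional rows, as asked in \cite{AN}. At the polynomial precision considered there, we find the extremal number of exceptional rows asymptotically.

\begin{corollary}\label{cor:exact}
Fix $C>0$ and $0<\alpha<1$. If $M$ is an orthogonal matrix of order $n$ with $s_0(M)\ge n^{-C}$, then, as $n\to\infty$,
$$N_{n^{-\alpha}}(M)\le\big(2\lfloor 2C/\alpha\rfloor+o(1)\big)n^\alpha.$$
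This bound is attained whenever $2C/\alpha$ is not an integer.
\end{corollary}

We give three further results in the same circle of questions.

The first is about maps $f:S\to\CC_n$ that preserve Hamming distance, where $S\subset\CC_n$ and $|S|\ge e^{-k}2^n$. Such a map is the restriction of an orthogonal matrix $M$ \cite[Proposition 1.5]{AN}. With $P$ as in (i), the vector $f(\Bx)-P\Bx\in\{0,\pm2\}^n$ is determined by $O(k)$ fixed coordinates, and it records the positions where $f(\Bx)$ and $P\Bx$ have opposite signs. Hence $S$ splits into $e^{O(k)}$ parts, on each of which $f$ agrees with a symmetry of the cube.

The second is the unitary analogue conjectured in \cite[Section 1]{AN}, where it was observed that blocks of size two must be allowed. Let $\CP_n$ consist of the matrices that, after permuting rows and columns, are block diagonal with blocks
\begin{equation}\label{eqn:blocks}
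(\beta)\qquad\text{or}\qquad
\begin{pmatrix}\beta\cos\theta&\ii\beta\sin\theta\\ \ii\gamma\sin\theta&\gamma\cos\theta\end{pmatrix},
\qquad |\beta|=|\gamma|=1,\ \theta\in\R.
\end{equation}
These matrices are unitary and have score $1$. We write $\row_i(M)$ for the $i$-th row of $M$.

\begin{theorem}[Unitary matrices]\label{thm:unitary}
Let $M$ be a unitary matrix of order $n$ with $s_0(M)\ge e^{-k}$. Then there is $P\in\CP_n$ with $\rank(M-P)=O(k)$. Moreover, for every $0<\eta\le1/2$, all but $O\big(k/(\eta\log(1/\eta))\big)$ indices $i$ satisfy $\|\row_i(M)-\row_i(P)\|_2^2<2\eta$.
\end{theorem}

The third returns to permanents. Berkowitz and Devlin \cite[Conjecture 1]{BD} conjectured that \eqref{eqn:BD} can be improved to $n^{O(1)}e^{-c\Delta}$. This holds with no polynomial factor.

\begin{theorem}[Permanents and approximate invariance]\label{thm:per}
Let $M$ be a complex matrix of order $n$ with $\|M\|_2\le1$.
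\begin{enumerate}[(i)]
\item We have $|\per(M)|\le e^{-\Delta(M)/18}$.
\item If $M$ is real, then $\E\prod_i|(M\Bx)_i|\le e^{-c\Delta(M)}$, where $c>0$ is absolute.
\end{enumerate}
\end{theorem}

Thus $\Delta(M)=O_C(\log n)$ if $|\per(M)|\ge n^{-C}$. For real $M$ the same follows if $\prod_i|(M\Bx)_i|\ge n^{-C}/2$ with probability at least $n^{-C}/2$. These are the hypotheses of Questions 1.1 and 1.2 in \cite{AN}. The matrices $(1-\delta)I$ show that the order $\log n$ is optimal.

\section{Characterization of matrices with large score function}

We begin with the extremal example. Its building block comes from \cite[Example 2.9]{AN}.

\begin{example}[Block reflections]\label{ex:blocks}
For even $p\ge4$, consider the reflection $I_p-\frac2pJ_p$, where $J_p$ is the all-ones matrix. Each of its rows has $\delta_i=2/p$. It fixes every sign vector with sum zero, so its score is at least $2^{-p}\binom p{p/2}\ge(2p)^{-1/2}$. Let $M_{p,q}$ be the direct sum of $q$ such blocks and an identity matrix. With $k=\frac q2\log(2p)$ and $\eta=2/p$, we have $s_0(M_{p,q})\ge e^{-k}$ and
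$$N_\eta=pq=\frac{4k}{\eta\log(4/\eta)},\qquad \sum_i\delta_i\log\frac\pi{\delta_i}=2q\log\frac{\pi p}2.$$
For every signed permutation matrix $P$,
$$2q=\Delta(M_{p,q})\le\tr(I-P^TM_{p,q})\le2\rank(M_{p,q}-P).$$
So for $p=4$ the rank in Theorem \ref{thm:orth}(i) must be of order $k$.
\end{example}

Theorems \ref{thm:orth} and \ref{thm:unitary} rest on a statement about arbitrary rectangular matrices. Let $\K$ be $\R$ or $\C$.

\begin{definition}
A row vector $\Bf\in\K^n$ is \emph{admissible} if there is $b\in\K$ such that $|b+\Bf\Bx|=1$ for all $\Bx\in\CC_n$.
\end{definition}

Expand $|b+\Bf\Bx|^2$ as a multilinear polynomial in $\Bx$. The condition then says that $b,f_1,\dots,f_n$ are pairwise orthogonal in the real Euclidean space $\K$, with $|b|^2+\|\Bf\|_2^2=1$. Over $\R$, the admissible vectors are therefore $0$ and the signed basis vectors $\pm\Be_j$. Over $\C$, an admissible vector has at most two non-zero entries, and if it has two then they are $\beta\cos\theta$ and $\ii\beta\sin\theta$ with $|\beta|=1$.

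\begin{theorem}[General matrices, main result]\label{thm:general}
Let $M\in\K^{m\times n}$ satisfy $s_0(M)\ge e^{-k}$.
\begin{enumerate}[(i)]
\item There is $F\in\K^{m\times n}$ with admissible rows such that $\rank(M-F)=O(k)$.
\item Let $F\in\K^{m\times n}$ be any matrix with admissible rows, and let $r=\rank(M-F)$. For every integer $\ell\ge9$, one can delete $O(\ell(k+r))$ columns from $M-F$ to leave a matrix of rank $O(k/\log\ell)$. If $\K=\R$, this rank is at most $2k/\log(\ell/3)$.
\end{enumerate}
\end{theorem}

For real square matrices and $k=C\log n$, it was shown in \cite[Theorem 2.6]{AN} that $M-F$ has bounded rank after $O_{C,\ep}(n^{1-\ep})$ rows and columns are deleted. Part (ii) gives this with an explicit rank and without deleting rows. That theorem also places the remaining columns in a generalized arithmetic progression, by inverse Littlewood--Offord theory, which we do not need here. The related question of which values a score can take was studied, for the cube $\{0,1\}^n$, by Melo and Winter \cite{MW} and by Groenland and Johnston \cite{GJ}.

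\medskip
{\bf Notation.} We write $M_R$ for the submatrix with row set $R$, and $M_{R,J}$ when the columns are also restricted to $J$. The Frobenius norm is $\|\cdot\|_F$. For a matrix $A$, put $\rho(A):=\sup_{\Bv}\P(A\Bx=\Bv)$. We use the conventions $0^0=1$ and $0\log(\pi/0)=0$.

Section \ref{sec:lemmas} contains the basic lemmas. General matrices are treated in Section \ref{sec:general} and unitary matrices in Section \ref{sec:unitary}. Theorem \ref{thm:orth} and Corollary \ref{cor:exact} are deduced in Section \ref{sec:orth}. Section \ref{sec:per}, which is independent of these, proves Theorem \ref{thm:per}. Section \ref{sec:open} lists what remains open.

\section{Anti-concentration and the structure of the rows}\label{sec:lemmas}

Our first tool is a weighted form of Hal\'asz's inequality \cite{Hal}. The case of equal weights is essentially due to Ferber, Jain and Zhao \cite{FJZ}. The proof is the usual combination of Fourier inversion and H\"older's inequality.

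\begin{lemma}\label{lem:halasz}
Let $A$ be a matrix with columns $\Ba_1,\dots,\Ba_n$. Let $B$ be a random subset of $[n]$ such that the family $(\Ba_j)_{j\in B}$ is always linearly independent, and put $w_j=\P(j\in B)$. Then
$$\rho(A)\le\prod_j(2w_j/\pi)^{w_j/2}.$$
In particular, if $A$ has $\ell$ disjoint sets of $t$ independent columns, then $\rho(A)\le(2/(\pi\ell))^{t/2}$.
\end{lemma}

\begin{proof}(of Lemma \ref{lem:halasz})
Let $\chi$ be a Haar-random character of the discrete group generated by the $\Ba_j$, and put $\phi_j=|\Re\chi(\Ba_j)|$. Fourier inversion gives $\rho(A)\le\E_\chi\prod_{j:w_j>0}\phi_j$. An independent family satisfies no non-trivial integer relation, so its images under $\chi$ are independent and uniform on the unit circle. Let $B_0$ range over the possible values of $B$. By H\"older's inequality with weights $\P(B=B_0)$,
$$\E_\chi\prod_{j:w_j>0}\phi_j\le\prod_{B_0}\Big(\E_\chi\prod_{j\in B_0}\phi_j^{1/w_j}\Big)^{\P(B=B_0)}
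=\prod_{j:w_j>0}\Big(\frac1\pi\int_{-\pi/2}^{\pi/2}(\cos\theta)^{1/w_j}\,d\theta\Big)^{w_j}.$$
Since $\cos\theta\le e^{-\theta^2/2}$ on this interval, the last bracket is at most $\sqrt{2w_j/\pi}$. For the second assertion, let $B$ be one of the $\ell$ sets, chosen uniformly.
\end{proof}

The next lemma writes $M$ as a matrix of low rank plus a matrix with sparse rows. For the complex case we use decoupling, as in the quadratic Littlewood--Offord problem \cite{CTV}.

\begin{lemma}\label{lem:sparse}
Let $M\in\K^{m\times n}$ satisfy $s_0(M)\ge e^{-k}$, and let $\ell\ge9$. There are a set $R$ of $t$ rows, a set $T_0$ of $\ell t$ columns, and a decomposition
$$M=AM_R+G$$
over $\K$ in which every row of $G$ has fewer than $\ell$ non-zero entries outside $T_0$. Here $t=O(k/\log\ell)$, and $t\le2k/\log(\ell/3)$ if $\K=\R$.
\end{lemma}

\begin{proof}(of Lemma \ref{lem:sparse})
Choose $t\ge0$ as large as possible so that there are a set $R$ of $t$ rows and disjoint sets $B_1,\dots,B_\ell$ of $t$ columns with every $M_{R,B_a}$ invertible. Put $T_0=\bigcup_aB_a$.

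Fix a row $i\notin R$. For each $a$, subtract from $\row_i(M)$ the combination of the rows in $R$ that agrees with it on $B_a$, and call the result $\Bg^{(a)}$. Suppose that every $\Bg^{(a)}$ has at least $\ell$ non-zero entries outside $T_0$. Then we can pick distinct $j_1,\dots,j_\ell\notin T_0$ with $\Bg^{(a)}_{j_a}\ne0$. All the matrices $M_{R\cup\{i\},B_a\cup\{j_a\}}$ are invertible, contrary to maximality. So one of the $\Bg^{(a)}$ can serve as the $i$-th row of $G$. For $i\in R$ we take the zero row. It remains to bound $t$.

If $\K=\R$, then Lemma \ref{lem:halasz} and a union bound over $\CC_t$ give
$$e^{-k}\le2^t\rho(M_R)\le(8/(\pi\ell))^{t/2}\le(3/\ell)^{t/2}.$$

Let $\K=\C$ and $q=\lfloor\ell/3\rfloor\ge3$. Partition the columns into $J_1,J_2,J_3$, each containing at least $q$ of the sets $B_a$. Take independent uniform $\Bx^0,\Bx^1\in\CC_n$, and form the eight vectors that agree on each $J_s$ with one of $\Bx^0,\Bx^1$. By three applications of the Cauchy--Schwarz inequality, with probability at least $e^{-8k}$ all eight are mapped by $M$ to vectors with unimodular coordinates. On this event, for each $i\in R$, the triple
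$$d_{is}:=\frac12\sum_{j\in J_s}m_{ij}(x^0_j-x^1_j),\qquad s=1,2,3,$$
is admissible, so one of its entries vanishes. Hence there is a partition $R=R_1\cup R_2\cup R_3$ with $d_{is}=0$ whenever $i\in R_s$.

For a fixed partition, the conditions for $s=1,2,3$ are independent. The matrix $(M_{R_s,J_s},-M_{R_s,J_s})$ has $2q$ disjoint sets of $|R_s|$ independent columns. By Lemma \ref{lem:halasz}, the $s$-th condition therefore has probability at most $(\pi q)^{-|R_s|/2}$. Summing over the $3^t$ partitions gives $e^{-8k}\le(9/(\pi q))^{t/2}$. Since $\pi q/9\ge\pi/3>1$, we obtain $t=O(k/\log\ell)$.
\end{proof}

\section{Treatment for general matrices: proof of Theorem \ref{thm:general}}\label{sec:general}

We need the following bound of R\'onyai, Babai and Ganapathy \cite{RBG}. Given $N$ real polynomials of degree at most $d$ in $v$ variables, the set of those that vanish at a point takes at most $\binom{Nd+v}{v}$ values as the point ranges over $\R^v$.

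\subsection*{Proof of part (i)}
Apply Lemma \ref{lem:sparse} with $\ell=9$, so that $t=O(k)$. Let $\Ba_i$ and $\Bg_i$ be the rows of $A$ and $G$. We enlarge $T_0$ by a greedy procedure similar to the one in \cite[Section 4]{AN}. Given $T_{a-1}$, look for a row $i_a$ such that the restriction of $\Bg_{i_a}$ to the complement of $T_{a-1}$ is not admissible. If there is one, let $T_a$ be the union of $T_{a-1}$ and the support of $\Bg_{i_a}$. Each step adds between $1$ and $8$ columns, so the procedure stops, say after $u$ steps.

Let $F$ be $G$ with the columns in $T_u$ replaced by zero. Its rows are admissible. The rows of $M-F$ lie in the span of the rows of $M_R$ and the $\Be_j$ with $j\in T_u$. Hence $\rank(M-F)\le10t+8u$, and the following claim completes the proof.

\begin{claim}\label{claim:u}
We have $u\le512(k+25t)$.
\end{claim}

\begin{proof}(of Claim \ref{claim:u})
Fix the coordinates of $\Bx$ in $T_0$ so that the event defining $s_0(M)$ has conditional probability at least $e^{-k}$. In the resulting subcube, consider for each $\Bz\in\K^t$ the set
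$$S_\Bz:=\{\Bx:\ |\Ba_{i_a}\Bz+\Bg_{i_a}\Bx|=1\text{ for }1\le a\le u\}.$$
These sets cover the event, as one sees by taking $\Bz=M_R\Bx$.

The $a$-th condition involves only the coordinates in $T_a$. Once those in $T_{a-1}$ are given, it has the form $|b+\Bf\Bx|=1$, where $\Bf$ is not admissible and involves at most $8$ new coordinates. It therefore fails with conditional probability at least $2^{-8}$. So every $S_\Bz$ has probability at most $e^{-u/256}$.

On the subcube, $\Bg_{i_a}\Bx$ takes at most $2^8$ values $y$. The set $S_\Bz$ is determined by which of the polynomials $|\Ba_{i_a}\Bz+y|^2-1$ vanish at $\Bz$. There are at most $2^8u$ of them, of degree at most $2$ in at most $2t$ real variables. With $\ep=2^{-18}$, the number of distinct sets $S_\Bz$ is thus at most
$$\binom{512u+2t}{2t}\le\ep^{-2t}(1+\ep)^{512u+2t}\le e^{u/512+25t}.$$
We conclude that $e^{-k}\le e^{25t-u/512}$.
\end{proof}

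\subsection*{Proof of part (ii)}
Apply Lemma \ref{lem:sparse} with the given $\ell$. The matrix $G-F=(M-F)-AM_R$ has rank at most $r+t$, and each of its rows has at most $\ell+1$ non-zero entries outside $T_0$. Choose at most $r+t$ rows that span its row space, and let $T$ be the union of their supports with $T_0$. Then
$$|T|\le\ell t+(\ell+1)(r+t)=O(\ell(k+r)).$$
Outside $T$ the matrix $G-F$ vanishes, so $M-F$ agrees there with $AM_R$, which has rank at most $t$. \qed

\section{Treatment for unitary matrices: proof of Theorem \ref{thm:unitary}}\label{sec:unitary}

We first show that for unitary $M$ the matrix $F$ can be taken in $\CP_n$.

\begin{proposition}\label{prop:round}
Let $M$ be unitary, let $F$ have admissible rows, and let $r=\rank(M-F)$. Then there is $P\in\CP_n$ with $\rank(M-P)\le86r$. If $F$ is real, then $P$ can be taken to be a signed permutation matrix.
\end{proposition}

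\begin{proof}(of Proposition \ref{prop:round})
Since $\rank(F)\ge n-r$, we may replace at most $r$ rows of $F$ by zero so that the non-zero rows are linearly independent. Now $\rank(M-F)\le2r$, and
\begin{equation}\label{eqn:hall}
\text{any $s$ columns contain the supports of at most $s$ non-zero rows of $F$.}
\end{equation}
The Hermitian matrix $H:=F^*F-I=F^*(F-M)+(F-M)^*M$ has rank at most $4r$.

Join two distinct columns $j,j'$ by an edge if $H_{jj'}\ne0$. Every edge is the support of a row of $F$. Take a maximal matching, with $\nu$ edges. By \eqref{eqn:hall}, its $2\nu$ vertices span at most $\nu$ further edges. Contracting the matching gives a graph with $\nu$ vertices and at most $\nu$ edges, which has an independent set of size at least $\nu/3$ by Tur\'an's theorem. The corresponding principal submatrix of $H$ is block diagonal with at least $\nu/3$ non-zero blocks. Hence $\nu\le12r$.

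Off the vertices of the matching, $H$ is diagonal, with at most $4r$ non-zero entries. So $F$ has a set $J$ of at least $n-28r$ orthonormal columns.

If a row of $F$ has support $\{j,j'\}\subset J$ with $j\neq j'$, then orthogonality forces a second row with the same support. Two distinct such pairs cannot meet, since three columns would then contain the supports of four rows. Thus $J$ is partitioned into these pairs and singletons, and no row of $F$ has non-zero entries in two different classes.

A class of $s$ orthonormal columns meets at least $s$ rows, and different classes meet disjoint sets of rows. So at most $n-|J|\le28r$ classes meet more rows than they have columns. Discard these classes, losing at most $56r$ columns. Every remaining class forms a square unitary block with the rows it meets. A block of size two has admissible rows with two non-zero entries, so it has the form \eqref{eqn:blocks}.

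Complete these blocks by a permutation matrix on the unused rows and columns. The result $P\in\CP_n$ differs from $F$ in at most $84r$ columns, so $\rank(M-P)\le86r$. If $F$ is real, there are no pairs and $P$ is real.
\end{proof}

\begin{proof}(of Theorem \ref{thm:unitary})
Theorem \ref{thm:general}(i) and Proposition \ref{prop:round} give $P\in\CP_n$ such that $E:=M-P$ has rank $O(k)$. The rows of $P$ are admissible, so we may apply Theorem \ref{thm:general}(ii) with $F=P$ and $\ell=\lceil9\eta^{-1/2}\rceil$. It gives a set $T$ of $O(k\eta^{-1/2})$ columns such that the matrix $E'$, obtained from $E$ by replacing these columns by zero, has rank $t=O(k/\log(1/\eta))$.

For all but $2|T|$ indices $i$, the row $\row_i(P)$ vanishes on $T$. For such $i$,
$$\tfrac12\|\row_i(E)\|_2^2=1-\Re(MP^*)_{ii}=-\Re(EP^*)_{ii}\le|(E'P^*)_{ii}|.$$
The sum $\sum_i|(E'P^*)_{ii}|$ is at most the sum of the singular values of $E'$, which is at most $2t$. So at most $2|T|+2t/\eta=O\big(k/(\eta\log(1/\eta))\big)$ rows have $\|\row_i(E)\|_2^2\ge2\eta$.
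\end{proof}

\section{Application: proof of Theorem \ref{thm:orth}}\label{sec:orth}

Part (i) follows from Theorem \ref{thm:general}(i) over $\R$ and Proposition \ref{prop:round}. Replacing $M$ by $P^TM$ preserves $s_0$ and permutes the $\delta_i$. We may therefore assume in this section that $\rank(M-I)=O(k)$. The sharp constant comes from applying Lemma \ref{lem:halasz} with the weights $\delta_j/2$.

\begin{lemma}\label{lem:key}
Let $T\subset[n]$, and suppose that deleting the columns in $T$ from $M-I$ leaves a matrix $A$ of rank $t$. Then
$$\sum_{j\notin T}\delta_j\le2t\qquad\text{and}\qquad\sum_{j\notin T}\delta_j\log\frac\pi{\delta_j}\le4k+4t\log3.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lem:key})
Write $A=VU$, where the $t$ rows of $U$ are an orthonormal basis of the row space of $A$. Then $V$ is injective and $\|V\|_2=\|A\|_2\le2$. Let $\Bu_j$, $j\notin T$, be the columns of $U$. Column $j$ of $M-I$ has squared length $2-2m_{jj}\ge2\delta_j$. Hence $\|\Bu_j\|_2^2\ge\delta_j/2$. Since $\sum_j\|\Bu_j\|_2^2=t$, the first inequality follows.

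Choose a set $B$ of $t$ columns of $U$ with probability equal to the square of the corresponding minor. By the Cauchy--Binet formula this is a probability distribution, and
$$\P(j\notin B)=\det(I_t-\Bu_j\Bu_j^T)=1-\|\Bu_j\|_2^2.$$
The columns of $A$ indexed by $B$ are always independent. By discarding elements of $B$ at random, we can arrange that $\P(j\in B)=\delta_j/2$ for every $j\notin T$. Lemma \ref{lem:halasz} now gives
$$\rho(A)\le\prod_{j\notin T}(\delta_j/\pi)^{\delta_j/4}.$$

For a lower bound, fix the coordinates of $\Bx$ in $T$ so that $M\Bx\in\CC_n$ has conditional probability at least $e^{-k}$. On this event $(M-I)\Bx\in\{0,\pm2\}^n$, so each coordinate of $A\Bx_{[n]\setminus T}$ has at most three possible values. This vector is determined by $t$ fixed coordinates, and so $\rho(A)\ge3^{-t}e^{-k}$. Comparing the two bounds proves the second inequality.
\end{proof}

\begin{proof}(of Theorem \ref{thm:orth})
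For (ii), take $T=\emptyset$ in Lemma \ref{lem:key}, so that $t=O(k)$.

For (iii), apply Theorem \ref{thm:general}(ii) with $F=I$ and $\ell=\lceil9\eta^{-1/2}\rceil$. This gives $T$ with $|T|=O(k\eta^{-1/2})$ and $t=O(k/\log(1/\eta))$. The function $\delta\log(\pi/\delta)$ is increasing on $[0,1]$, so Lemma \ref{lem:key} yields
$$N_\eta(M)\le|T|+\frac{4k+4t\log3}{\eta\log(\pi/\eta)}
\le\frac{4k}{\eta\log(1/\eta)}+O\Big(\frac{k}{\eta\log^2(1/\eta)}\Big).\qedhere$$
\end{proof}

\begin{proof}(of Corollary \ref{cor:exact})
Take $k=C\log n$, $F=I$ and $\ell=\lceil n^\alpha/\log^2n\rceil$ in Theorem \ref{thm:general}(ii). Then $|T|=o(n^\alpha)$ and $t\le2C/\alpha+o(1)$. As $t$ is an integer, $t\le q:=\lfloor2C/\alpha\rfloor$ for large $n$. The first inequality of Lemma \ref{lem:key} gives $N_{n^{-\alpha}}(M)\le|T|+2qn^\alpha$.

Conversely, let $p$ be the largest even integer not exceeding $2n^\alpha$. The matrix $M_{p,q}$ of Example \ref{ex:blocks} has $pq=(2q+o(1))n^\alpha$ rows with $\delta_i\ge n^{-\alpha}$. Its score is at least $(4n^\alpha)^{-q/2}$, which exceeds $n^{-C}$ for large $n$ if $q<2C/\alpha$.
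\end{proof}

\section{Permanents and approximate invariance: proof of Theorem \ref{thm:per}}\label{sec:per}

We use the set-up of Berkowitz and Devlin \cite{BD}, who estimate the mean of $\|M\Bz\|_1$ and then apply concentration. The improvement lies in the concentration step, where the fluctuations are shown to be of order $\sqrt{\Delta}$, for $\Delta=\Delta(M)$.

Let $\Bz$ have independent coordinates, uniform on $\{z\in\K:|z|=1\}$, and put
$$\Phi(\Bz):=n-\|M\Bz\|_1\ge0.$$
Since $y\le e^{y-1}$ for real $y$, we have $\prod_i|(M\Bz)_i|\le e^{-\Phi(\Bz)}$. Expanding the product gives Glynn's formula \cite{Gly}, $\per(M)=\E\prod_i\bar z_i(M\Bz)_i$. So for both parts it suffices to bound $\E e^{-\Phi}$.

K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{KST} proved that for $\Ba\in\K^n$,
$$\E\Big|\sum_ja_jz_j\Big|\le\Lambda_\K\|\Ba\|_2+(1-\Lambda_\K)\|\Ba\|_\infty,\qquad\Lambda_\R=\sqrt{2/\pi},\quad\Lambda_\C=\sqrt\pi/2.$$
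The rows of $M$ have length at most $1$, and hence
\begin{equation}\label{eqn:mean}
\E\big(1-|(M\Bz)_i|\big)\ge(1-\Lambda_\K)\delta_i.
\end{equation}

\subsection*{Proof of part (i)}
Take $\K=\C$ and write $z_j=e^{\ii\theta_j}$. Then $\Phi$ is a Lipschitz function on $(\R/2\pi\Z)^n$.

\begin{claim}\label{claim:grad}
Almost everywhere, $\|\nabla\Phi\|_2^2\le2\Phi$.
\end{claim}

\begin{proof}(of Claim \ref{claim:grad})
The function $\Phi$ is the minimum of $n-\Re(\Bu^*M\Bz)$ over all vectors $\Bu$ with unimodular coordinates. At a point where $\Phi$ is differentiable, take a minimizing $\Bu$. The gradient of $\Phi$ there equals that of the smooth function belonging to $\Bu$. With $w_j=(\Bu^*M)_jz_j$, we thus have
$$|\partial\Phi/\partial\theta_j|=|\Im w_j|,\qquad\sum_j\Re w_j=n-\Phi,\qquad\sum_j|w_j|^2\le n.$$
Therefore $\|\nabla\Phi\|_2^2\le\sum_j|w_j-1|^2\le2n-2(n-\Phi)=2\Phi$.
\end{proof}

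The logarithmic Sobolev inequality on the circle \cite{Wei} and its tensorization \cite{Led} state that every real Lipschitz function $f$ on $(\R/2\pi\Z)^n$ satisfies
$$\E f^2\log f^2-\E f^2\log\E f^2\le2\,\E\|\nabla f\|_2^2.$$
We follow Herbst's argument (see \cite{Led}). Take $f=e^{-\lambda\Phi/2}$ with $\lambda>0$, and put $\psi(\lambda)=\log\E e^{-\lambda\Phi}$. After division by $\E f^2$, Claim \ref{claim:grad} gives
$$\lambda\psi'(\lambda)-\psi(\lambda)\le-\lambda^2\psi'(\lambda).$$
This says that $(1+\lambda)\psi(\lambda)/\lambda$ is non-increasing. Its limit as $\lambda\to0$ is $-\E\Phi$. By \eqref{eqn:mean},
$$\log\E e^{-\Phi}=\psi(1)\le-\tfrac12\E\Phi\le-\tfrac12\big(1-\tfrac{\sqrt\pi}2\big)\Delta\le-\Delta/18.$$
This proves (i). \qed

\subsection*{Proof of part (ii)}
Take $\K=\R$, so that $\Bz=\Bx$, and assume $\Delta>0$. Below, $c$ denotes positive absolute constants. Talagrand's inequality \cite{Tal,Led} states that a convex $1$-Lipschitz function $f$ on $\R^n$ satisfies
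$$\P\big(|f(\Bx)-\E f(\Bx)|\ge s\big)=O(e^{-cs^2})\qquad(s\ge0).$$
The function $\sqrt\Phi$ need not be convex, so we bound it from below by a difference of convex functions.

\begin{claim}\label{claim:dc}
There is a function $h$ on $\R^n$, the difference of two convex $4$-Lipschitz functions, such that $h\le\sqrt{2\Phi}$ on $\CC_n$ and $\E h(\Bx)\ge c\sqrt\Delta$.
\end{claim}

\begin{proof}(of Claim \ref{claim:dc})
Put $\By=M\Bx$ and $D=(I-M^TM)^{1/2}$. On $\CC_n$ we have the identity
\begin{equation}\label{eqn:split}
2\Phi(\Bx)=\sum_i(|y_i|-1)^2+\|D\Bx\|_2^2.
\end{equation}
Let $L=\{i:\delta_i>1/12\}$ and $\Delta'=\sum_{i\notin L}\delta_i$.

Suppose first that $\Delta'\le\Delta/2$, so that $|L|\ge\Delta/2$. The function $h=|L|^{-1/2}\sum_{i\in L}(1-|y_i|)$ is concave and $1$-Lipschitz. It is at most $\sqrt{2\Phi}$ by \eqref{eqn:split} and the Cauchy--Schwarz inequality, and $\E h\ge c|L|^{1/2}$ by \eqref{eqn:mean}.

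Now suppose that $\Delta'>\Delta/2$. The largest entries of the rows outside $L$ exceed $1/\sqrt2$ in absolute value, so they lie in distinct columns. Take these rows, and from each largest entry subtract its sign. The resulting matrix $E$ has $\|E\|_2\le2$, and its rows have squared lengths
$$\sigma_i^2=2\delta_i-\big(1-\|\row_i(M)\|_2^2\big)\le2\delta_i.$$
Let $W$ be the matrix obtained by stacking $E$ and $D$. Since $\|D\|_F^2=\sum_i(1-\|\row_i(M)\|_2^2)$, we have $\|W\|_F^2\ge2\Delta'$. Also $\|W\|_2\le3$. Define
$$h(\Bx):=\|W\Bx\|_2-2g(\Bx),\qquad g(\Bx):=\Big(\sum_{i\notin L}\big(|(E\Bx)_i|-1\big)_+^2\Big)^{1/2}.$$
The function $g$ is convex and $2$-Lipschitz. For $\Bx\in\CC_n$ and $i\notin L$, the number $v=(E\Bx)_i$ differs from $y_i$ by $\pm1$. Hence
$$\big||y_i|-1\big|\ge\min(|v|,2-|v|)=|v|-2(|v|-1)_+.$$
By the triangle inequality and \eqref{eqn:split}, it follows that $h\le\sqrt{2\Phi}$.

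It remains to estimate $\E h$. Every real row vector $\Ba$ satisfies $\E(\Ba\Bx)^4\le3\|\Ba\|_2^4$. Thus $\E\|W\Bx\|_2^4\le3\|W\|_F^4$, and H\"older's inequality gives $\E\|W\Bx\|_2\ge\|W\|_F/\sqrt3\ge\sqrt{2\Delta'/3}$. Since $(|v|-1)_+\le v^2/4$, we also have
$$\E g^2\le\frac3{16}\sum_{i\notin L}\sigma_i^4\le\frac34\sum_{i\notin L}\delta_i^2\le\frac{\Delta'}{16}.$$
So $\E h\ge(\sqrt{2/3}-1/2)\sqrt{\Delta'}\ge c\sqrt\Delta$.
\end{proof}

Applying Talagrand's inequality to both convex functions gives $\P(h\le\frac12\E h)=O(e^{-c\Delta})$. Off this event, $\Phi\ge c\Delta$. Hence $\E e^{-\Phi}=O(e^{-c\Delta})$.

Finally, apply this bound to the direct sum of $q$ copies of $M$. This multiplies $\Delta$ by $q$ and raises $\E e^{-\Phi}$ to the $q$-th power. Taking $q$-th roots and letting $q\to\infty$ gives $\E e^{-\Phi}\le e^{-c\Delta}$, which proves (ii). \qed

\section{Open problems}\label{sec:open}

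We have not found the best constants in Theorem \ref{thm:orth}(i), (ii) or in Theorem \ref{thm:per}. The reflection $I_4-\frac12J_4$ has $\Delta=2$, and both its score and its permanent equal $1/2$. The strongest possible bounds that are exponential in $\Delta$ would therefore be $s_0(M)\le2^{-\Delta(M)/2}$ and $|\per(M)|\le2^{-\Delta(M)/2}$. We do not know whether these hold for all $M$ with $\|M\|_2\le1$ (real $M$, in the first case).

Theorem \ref{thm:per} gives a necessary condition for a large permanent, and this condition is not sufficient. The direct sum of $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and an identity matrix has $\Delta<1$ and permanent zero. It is natural to ask whether such obstructions are confined to few rows. If $\|M\|_2\le1$ and $\Delta(M)\le C\log n$, can one delete $O_C(\log n)$ rows and columns so that the permanent of what remains has modulus at least $n^{-O_C(1)}$?

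\end{document}
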